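\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\bar{\mathcal{F}}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ord}{\mathcal{O}}

\title{\bf Gauge theory on arbitrary twist-noncommutative spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a star-gauge invariant $\mathrm{U}(N)$ Yang-Mills action, to all orders in the noncommutativity and with the standard commutative limit, for every Drinfel'd twist built from vector fields on $\mathbb{R}^d$. Earlier all-order constructions need a twist that is unimodular and is generated by symmetries of the undeformed theory. We remove the first condition by inserting an open Wilson line along the modular automorphism of the integral, and the second by letting the Hodge star depend on the gauge field. Both objects are given by one explicit series. For extended jordanian twists and a class of abelian twists we find closed forms, which yield nonabelian Yang-Mills theory on four dimensional timelike and lightlike $\kappa$-Minkowski space. We also prove that every unimodular $r$ matrix of a real Lie algebra has a unitary twist with a cyclic star product, answering a question of Meier and van Tongeren.
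\end{abstract}

\tableofcontents

\section{Introduction}

Gauge theories on noncommutative spaces describe open strings in background fields \cite{SW}, and serve as models of physics on a quantum spacetime \cite{Szabo,HMW}. Many such spaces arise from Drinfel'd twists \cite{Drinfeld}. A twist supplies a star product and a compatible exterior derivative, so that star-gauge transformations and a covariant field strength are always available. An invariant action is harder to find, for two reasons. The Hodge star need not commute with star multiplication, and the integral need not be cyclic. In this paper we overcome both problems for every twist by vector fields.

Meier and van Tongeren \cite{MvT} constructed all-order actions for twists of the Poincar\'e algebra with unimodular $r$ matrix. Borsato and Meier added scale transformations \cite{BM1}, and then all linearly realized symmetries of the undeformed theory \cite{BM2}, while identifying the weakest condition on the twist that gives cyclicity. Cabello Gil and van Tongeren \cite{CvT} developed a superspace version, which includes a unimodular supersymmetric extension of lightlike $\kappa$-Minkowski space. In all these works the twist consists of symmetries and satisfies a unimodularity condition. This excludes bosonic jordanian twists, even within the Poincar\'e algebra.

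Ordinary $\kappa$-Minkowski space illustrates both restrictions. Its abelian twist does not consist of symmetries, and its jordanian twists are not unimodular. Actions for the abelian and basic jordanian twist were found to leading order in \cite{DJ,DJP}. In a different calculus, the twisted cyclicity of the integral \cite{DS} allows an exact action in five dimensions \cite{MW}. In four dimensions, Kurkov \cite{Kurkov} found an invariant action for $\mathrm{U}(1)$ in the semiclassical (Lie-Poisson) approximation, using a weight that depends on the gauge field.

Our action is
\begin{equation}\label{eq:action}
S=\frac{1}{2g^2}\int\tr\; W\star G\star *_A G ,
\end{equation}
where $G$ is the usual star field strength. The function $W$ transforms like an open Wilson line whose two ends are related by the automorphism that measures the failure of cyclicity. The operator $*_A$ is a gauge covariant completion of the Hodge star. For cyclic twists $W=1$, and for twists by symmetries $*_A=*$, so that the known actions are special cases. The obstructions found in \cite{MvT} concern a field-independent Hodge star and integral, and do not apply here. For the jordanian twist with $[x^0,x^j]_\star=ix^j/\kappa$ in four dimensions, we obtain the real, exactly gauge invariant action
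\begin{equation}\label{eq:kappaaction}
S_\kappa=\frac{1}{2g^2}\int\tr\;\Big(1-\frac{i}{\kappa}A_0\Big)^{-1}_\star\star G\star *G ,
\end{equation}
where $A$ is anti-Hermitian and the inverse is taken in the star product.

Several ingredients have precedents. Kurkov's weight is the closest one for $W$. Open Wilson lines are familiar from observables of Groenewold-Moyal gauge theory \cite{IIKK,GHI}. Making background functions covariant by means of the gauge field is the idea behind covariant coordinates \cite{JSW}, and related leading-order prescriptions for the dual field strength appear in \cite{DJ,DJP}. Our series uses the standard contracting homotopy of local BRST cohomology, applied to Seiberg-Witten maps in \cite{Brace,BBG}. What is new is the all-order, nonabelian construction of $W$ and $*_A$ for a general twist, and the closed forms.

We also settle when $W$ can be avoided. Unimodularity of $r$ is necessary for cyclicity. Whether it is sufficient, for a suitable choice of twist, was asked in \cite{MvT} and answered there for the Poincar\'e algebra case by case. It is listed as open in \cite{CvT}. We prove sufficiency for all real Lie algebras in section \ref{sec:unimodular}.

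\section{Twist-noncommutative spaces}

We work on $\mathbb{R}^d$ with an arbitrary smooth metric, the main case being four dimensional Minkowski space. All quantities are formal power series in a real parameter $\lambda$. Fields and gauge parameters have compact support.

\subsection{Drinfel'd twists}

Let $\mathfrak g$ be a Lie algebra of complex vector fields, acting on forms by Lie derivatives. Let $H=\mathcal U(\mathfrak g)$, with the usual coproduct $\Delta$ and antipode $S$, and let $H_+=H\mathfrak g$. A twist is a series $\F=1\otimes1+\Ord(\lambda)$ with
\begin{equation}\label{eq:twist}
(\F\otimes1)(\Delta\otimes1)\F=(1\otimes\F)(1\otimes\Delta)\F,\qquad
\F-1\otimes1\in (H_+\otimes H_+)[[\lambda]].
\end{equation}
We write $\F=f^\alpha\otimes f_\alpha$ and $\Fb=\F^{-1}=\bar f^\alpha\otimes\bar f_\alpha$. For matrix valued forms of any degree we set
\begin{equation}
\omega\star\eta=\bar f^\alpha(\omega)\wedge\bar f_\alpha(\eta).
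\end{equation}
This product is associative, has unit $1$, and obeys the ordinary Leibniz rule for $\dd$. The classical $r$ matrix and its associated vector field $K$ are defined by
\begin{equation}
\Fb-\Fb_{op}=\lambda r+\Ord(\lambda^2),\qquad r=r^{ab}\xi_a\otimes\xi_b,\qquad K=\tfrac12 r^{ab}[\xi_a,\xi_b],
\end{equation}
where $\xi_a\in\mathfrak g$ and $r^{ab}=-r^{ba}$. The $r$ matrix is \emph{unimodular} if $K=0$. The twist is \emph{$r$ symmetric} if $\Fb=1\otimes1+\lambda r/2+\Ord(\lambda^2)$. We abbreviate the Lie derivative along $\xi_a$ by $\Lie_a$, and the contraction with it by $\iota_a$.

We need two standard identities for the element $\chi=S(\bar f^\alpha)\bar f_\alpha$, see section 2.3 of \cite{Majid}:
\begin{equation}\label{eq:chi}
\chi^{-1}=f^\alpha S(f_\alpha),\qquad \Delta(\chi)=(S\otimes S)(\F_{op})\,(\chi\otimes\chi)\,\F .
\end{equation}

\subsection{Integration and conjugation}

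\paragraph{Twisted cyclicity} The Lie derivative of a top form along any vector field is exact, so $\int X(\omega)\wedge\eta=\int\omega\wedge S(X)\eta$ for all $X\in H$. For a top form $\omega$ and a function $f$ this gives
\begin{equation}
\int\tr\,\omega\star f=\int\tr\,\omega\,\chi(f),\qquad
\int\tr\, f\star\omega=\int\tr\,\omega\,S(\chi)(f).
\end{equation}
Hence
\begin{equation}\label{eq:cyc}
\int\tr\,\omega\star f=\int\tr\,u(f)\star\omega,\qquad u=S(\chi)^{-1}\chi .
\end{equation}
Since $S(\chi)=S(\bar f_\alpha)\bar f^\alpha$, we have $\chi-S(\chi)=\lambda r^{ab}S(\xi_a)\xi_b+\Ord(\lambda^2)$, so that
\begin{equation}\label{eq:ufirst}
u=1-\lambda K+\Ord(\lambda^2),\qquad u-1\in H_+[[\lambda]].
\end{equation}
Applying $S\otimes S$ to the second identity in \eqref{eq:chi} and exchanging the two factors shows that $S(\chi)$ satisfies it as well. Therefore
\begin{equation}\label{eq:grouplike}
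\F\Delta(u)\Fb=u\otimes u,\qquad\text{and so}\qquad u(\omega\star\eta)=u(\omega)\star u(\eta).
\end{equation}
We call $u$ the \emph{modular automorphism}. The condition imposed in \cite{MvT} is $\chi=1$. The weaker one of \cite{BM2,CvT} is $u=1$. We impose neither.

\paragraph{Conjugation} To discuss reality we assume, as in \cite{CvT}, that the twist is \emph{unitary}: the complex conjugate of $\Fb$ equals $(S\otimes S)\F$. By \eqref{eq:chi}, the complex conjugate of $\chi$ is then $\chi^{-1}$. It follows that $\omega^\dagger=\overline{\chi(\omega)}^{\,T}$ is an involution, commuting with $\dd$, and that for a $p$ form $\omega$ and a $q$ form $\eta$
\begin{equation}\label{eq:dagger}
(\omega\star\eta)^\dagger=(-1)^{pq}\eta^\dagger\star\omega^\dagger,\qquad
(u\omega)^\dagger=u^{-1}(\omega^\dagger).
\end{equation}
The first relation is the formula for $\Delta(\chi)$ combined with unitarity. The second holds because the conjugate of $\chi u$ is $\chi^{-1}S(\chi)\chi^{-1}=u^{-1}\chi^{-1}$. For a top form, $\int\tr\omega^\dagger$ is the complex conjugate of $\int\tr\omega$. Our proofs of gauge invariance do not use unitarity.

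\subsection{Gauge transformations}

We absorb factors of $i$ in the fields. The gauge field $A$, its field strength $G=\dd A+A\star A$, and an adjoint form $\Phi$ transform as
\begin{equation}\label{eq:gauge}
\delta A=-\dd\varepsilon+[\varepsilon,A]_\star,\qquad
\delta G=[\varepsilon,G]_\star,\qquad
\delta\Phi=[\varepsilon,\Phi]_\star .
\end{equation}
Gauge group $\mathrm U(N)$ means $A^\dagger=-A$ and $\varepsilon^\dagger=-\varepsilon$, which is consistent by \eqref{eq:dagger}.

\section{Covariant integration and Hodge duality}\label{sec:completion}

We are looking for a function $W$ of the gauge field, and an $A$-dependent linear operator $*_A$ on adjoint forms, that reduce to $1$ and $*$ at $\lambda=0$ and satisfy
\begin{equation}\label{eq:wanted}
\delta W=u(\varepsilon)\star W-W\star\varepsilon,\qquad
\delta(*_A\Phi)=[\varepsilon,*_A\Phi]_\star .
\end{equation}
Both conditions have the form $\delta X=\sigma(\varepsilon)\star X-X\star\varepsilon$, with $\sigma=u$ or $\sigma=1$, and we solve them together.

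\subsection{Definition}

\paragraph{Words} We replace $\varepsilon$ by a ghost $c$. The symbols $\partial_IA_\mu$, $\partial_I\Phi_J$ and $\partial_Ic$ will be called letters, where $I$ is a multi-index and $J$ labels the components of $\Phi$. Let $\mathcal P$ be the free associative algebra on these letters, with ordinary differential forms as coefficients, extended to power series in $\lambda$. A word stands for a pointwise matrix product of fields. Its ghost number $|X|$ is its number of $c$ letters. The exterior and Lie derivatives act on $\mathcal P$ through total derivatives, so $\mathcal P$ carries the star product, and \eqref{eq:grouplike} holds in it. We write $\mathcal P'$ for the subalgebra of words in which $c$ never appears undifferentiated.

\paragraph{Differentials} Let $s$ be linear over the coefficients, commute with total derivatives, obey $s(XY)=(sX)Y+(-1)^{|X|}X\,sY$, and act as
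\begin{equation}
sA=-\dd c+c\star A-A\star c,\qquad s\Phi=c\star\Phi-\Phi\star c,\qquad sc=c\star c .
\end{equation}
Ghost number and form degree are independent gradings here. As $s$ commutes with $H$, it obeys the same product rule for $\star$. Associativity gives $s^2=0$ on $A$, $\Phi$ and $c$, and hence everywhere. If $|X|=0$, then $\delta X$ is $sX$ with $c$ replaced by $\varepsilon$. We therefore want to solve $QX=0$, where
\begin{equation}
QX=sX-\sigma(c)\star X+(-1)^{|X|}X\star c .
\end{equation}
We split $Q=s_0+Q_1$. Here $s_0$ is the odd derivation with $s_0\,\partial_IA_\mu=-\partial_I\partial_\mu c$ that annihilates all other letters. It preserves the length of a word, while $Q_1$ increases it by one.

\paragraph{Homotopy} Let $\varrho$ be the odd derivation of $\mathcal P'$, linear over the coefficients, that annihilates the $A$ and $\Phi$ letters and acts on the others as
\begin{equation}
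\varrho\,(\partial_{\mu_1}\cdots\partial_{\mu_m}c)=-\partial_{(\mu_1}\cdots\partial_{\mu_{m-1}}A_{\mu_m)},\qquad m\geq1,
\end{equation}
with symmetrization of unit weight. The even derivation $\mathcal N=s_0\varrho+\varrho s_0$ acts on letters as a projector: it fixes $\partial_Ic$, totally symmetrizes $\partial_IA_\mu$, and annihilates $\partial_I\Phi_J$. In a basis of letters that diagonalizes this projector, $\mathcal N$ counts the letters of eigenvalue one in a word. This count is at least the ghost number. At positive ghost number we can thus define
\begin{equation}
\Gamma=\varrho\,\mathcal N^{-1}.
\end{equation}
Since $s_0^2=0$, $\mathcal N$ commutes with $s_0$, and
\begin{equation}\label{eq:homotopy}
s_0\Gamma Y+\Gamma s_0Y=Y\qquad\text{for }Y\in\mathcal P',\ |Y|>0 .
\end{equation}

\begin{lemma}
Let $\sigma$ be $1$ or $u$. Let $X_0$ be either $1$ or a linear combination of the undifferentiated letters $\Phi_J$. Then the series
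\begin{equation}\label{eq:series}
X=\sum_{n\geq0}(-\Gamma Q_1)^nX_0
\end{equation}
is well defined and contains finitely many words at each order in $\lambda$. It satisfies $X=X_0+\Ord(\lambda)$ and $\delta X=\sigma(\varepsilon)\star X-X\star\varepsilon$.
\end{lemma}

\subsection{Proof of the lemma}

\paragraph{Nilpotency} Put $c'=\sigma(c)$. By \eqref{eq:grouplike}, $sc'=c'\star c'$. For any $Y$ we then have
\begin{equation}
\begin{aligned}
s(QY)&=-c'\star c'\star Y+c'\star sY+(-1)^{|Y|}sY\star c+Y\star c\star c\\
&=c'\star QY+(-1)^{|Y|}QY\star c ,
\end{aligned}
\end{equation}
which says that $Q^2=0$. Sorting by word length gives
\begin{equation}\label{eq:bicomplex}
s_0Q_1+Q_1s_0=0,\qquad Q_1^2=0 .
\end{equation}

\paragraph{Cancellation of the undifferentiated ghost} An element of $H_+$ acting on $c$ produces only differentiated ghosts. By \eqref{eq:twist} and \eqref{eq:ufirst}, for $Y\in\mathcal P'$ we therefore have
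\begin{equation}\label{eq:modP}
c'\star Y\equiv c\star Y\equiv cY,\qquad Y\star c\equiv Yc,\qquad c\star c\equiv cc \pmod{\mathcal P'} .
\end{equation}
Total derivatives preserve $\mathcal P'$. Differentiating the definition of $s$ thus shows that
\begin{equation}\label{eq:smodP}
sY\equiv cY-(-1)^{|Y|}Yc \pmod{\mathcal P'}
\end{equation}
for every letter $Y$ of $\mathcal P'$. Both sides are odd derivations in $Y$, so this holds on all of $\mathcal P'$. Equations \eqref{eq:modP} and \eqref{eq:smodP} give $QY\in\mathcal P'$. Since $s_0$ preserves $\mathcal P'$, so does $Q_1$. Hence each $X_n=(-\Gamma Q_1)^nX_0$ is defined, and lies in $\mathcal P'$ at ghost number zero.

\paragraph{Recursion} The equation $QX=0$ follows from $s_0X_n=-Q_1X_{n-1}$ for all $n\geq0$, where $X_{-1}=0$. This holds for $n=0$. If it holds for $n$, then \eqref{eq:bicomplex} gives
\begin{equation}
s_0Q_1X_n=-Q_1s_0X_n=Q_1^2X_{n-1}=0 .
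\end{equation}
Now $Q_1X_n$ has ghost number one, so \eqref{eq:homotopy} gives $s_0X_{n+1}=-s_0\Gamma Q_1X_n=-Q_1X_n$, completing the induction.

\paragraph{Locality} Assign dimension $|I|+1$ to $\partial_IA_\mu$, dimension $|I|$ to $\partial_Ic$ and $\partial_I\Phi_J$, and dimension zero to coefficients. Then $X_0$ has dimension zero and $\Gamma$ preserves dimension. The coefficient of $\lambda^j$ in $Q_1$ raises dimension by at most some $m_j$, set by the number of derivatives in $\Fb$ and $u$ up to that order, and $m_0=0$. At order $\lambda^j$, every word in $X_n$ therefore has dimension at most $j\max_{i\leq j}m_i$, independently of $n$. On the other hand each such word contains $n$ gauge field letters, so its dimension is at least $n$. Only finitely many $n$ can contribute at order $\lambda^j$, and only $n=0$ at order $\lambda^0$. \qed

\subsection{The modular Wilson line and the covariant Hodge star}

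We can now solve \eqref{eq:wanted} by setting
\begin{equation}\label{eq:Wstar}
W=\sum_{n\geq0}(-\Gamma Q_1)^n\,1\quad(\sigma=u),\qquad\qquad
*_A\Phi=\sum_{n\geq0}(-\Gamma Q_1)^n*\Phi\quad(\sigma=1).
\end{equation}
The corrections in these series are generated by
\begin{equation}\label{eq:sources}
Q_1 1=c-u(c),\qquad Q_1(*\Phi)=*[c,\Phi]_\star-[c,*\Phi]_\star .
\end{equation}
The first vanishes if $u=1$, and then $W=1$. The second vanishes if $*$ commutes with $\mathfrak g$ on forms of the degree of $\Phi$, and then $*_A=*$.

At leading order the first expression in \eqref{eq:sources} is $\lambda K(c)$. For an $r$-symmetric twist the second is $-\frac\lambda2r^{ab}\{\Lie_ac,[\Lie_b,*]\Phi\}$, with braces denoting the matrix anticommutator. Both have dimension one, so only $n=1$ contributes at this order. Using $\varrho(\Lie_ac)=-\iota_aA$ we find
\begin{equation}\label{eq:firstorder}
W=1+\lambda\,\iota_KA+\Ord(\lambda^2),\qquad
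*_A\Phi=*\Phi-\tfrac{\lambda}{2}r^{ab}\{\iota_aA,[\Lie_b,*]\Phi\}+\Ord(\lambda^2).
\end{equation}
Thus $W$ begins as a Wilson line along $K$, and $*_A$ as the Hodge star evaluated at covariant coordinates.

\section{Noncommutative Yang-Mills theory}

\subsection{Gauge invariant action}

\begin{theorem}\label{thm:main}
Let $\F$ be any Drinfel'd twist of vector fields on $\mathbb R^d$, and define $W$ and $*_A$ by \eqref{eq:Wstar}.
\begin{enumerate}
\item The action \eqref{eq:action} is invariant under \eqref{eq:gauge} to all orders in $\lambda$. For a unitary twist, its real part is a real invariant action with gauge group $\mathrm U(N)$.
\item At each order in $\lambda$ its integrand is a single trace of a polynomial in $A$ and finitely many derivatives. At $\lambda=0$ it is the Yang-Mills action.
\item If $u=1$ and $\mathfrak g$ consists of Killing vectors, or of conformal Killing vectors when $d=4$, it equals $\frac{1}{2g^2}\int\tr\,G\star*G$.
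\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be any matrix valued top form with $\delta L=[\varepsilon,L]_\star$. By \eqref{eq:wanted} and \eqref{eq:cyc},
\begin{equation}\label{eq:invariance}
\delta\int\tr\,W\star L=\int\tr\,\big(u(\varepsilon)\star W\star L-W\star L\star\varepsilon\big)=0 .
\end{equation}
The form $L=G\star*_AG$ is of this type by \eqref{eq:wanted}. For a unitary twist, gauge transformations preserve the reality condition on $A$, so the real and imaginary parts of $S$ are separately invariant. The second statement follows from the lemma. Under the assumptions of the third, $*$ commutes with $\mathfrak g$ on two forms, and both expressions in \eqref{eq:sources} vanish.
\end{proof}

The deformed Hodge star of \cite{MvT} is the ordinary one written in a basis of star forms, as noted there. The third statement therefore recovers the Yang-Mills actions of \cite{MvT} and, up to conventions, those of \cite{BM1,BM2} for conformal twists.

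For $K\neq0$ the Wilson line cannot be omitted, since without it the action varies by $\frac{\lambda}{2g^2}\int\tr\,K(\varepsilon)\,G\wedge*G+\Ord(\lambda^2)$. The proof does apply to any other solution of \eqref{eq:wanted}, a freedom we use in section \ref{sec:closed}. Two solutions $W$ and $W'$ differ by the factor $W^{-1}_\star\star W'$, which is an adjoint scalar. This is the usual freedom to add covariant higher order terms to a Lagrangian.

\subsection{Matter fields}

For a real adjoint scalar with $\mathrm D\phi=\dd\phi+[A,\phi]_\star$ and a star polynomial $V(\phi)$, both
\begin{equation}
\int\tr\,W\star\mathrm D\phi\star*_A\mathrm D\phi\qquad\text{and}\qquad\int\tr\,W\star*_AV(\phi)
\end{equation}
are invariant for any twist, by \eqref{eq:invariance}.

For a fundamental form, $s\Phi=c\star\Phi$, we restrict to words whose only $\Phi$ letter is the last one, and take $QX=sX-c\star X$. Then $Q^2=0$, equation \eqref{eq:smodP} becomes $sY\equiv cY$, and the rest of the proof of the lemma is unchanged. We obtain an operator with $\delta(*_A\Phi)=\varepsilon\star*_A\Phi$. For a unitary twist and a fundamental scalar with $\mathrm D\phi=\dd\phi+A\star\phi$, the term $\int(\mathrm D\phi)^\dagger\star*_A\mathrm D\phi$ is then invariant.

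Equation \eqref{eq:invariance} also applies to the Lagrangian of maximally supersymmetric Yang-Mills theory in \cite{MvT}. Before the trace is taken, that Lagrangian is built from star products of adjoint fields and Poincar\'e invariant operations, so it is covariant for every Poincar\'e twist. Inserting $W$ gives a gauge invariant action in the non-unimodular cases as well. We make no claim about its supersymmetry.

\subsection{The leading deformation}

As a check, and to see what interaction the action describes, consider $N=1$ and an $r$-symmetric twist. Let $B$ be a commutative gauge field with $\delta B=-\dd\alpha$, and put $f=\dd B$ and $B_a=\iota_aB$. To first order, the Seiberg-Witten map
\begin{equation}
A=B-\tfrac\lambda2r^{ab}B_a(\Lie_bB+\iota_bf),\qquad \varepsilon=\alpha-\tfrac\lambda2r^{ab}B_a\Lie_b\alpha
\end{equation}
reproduces \eqref{eq:gauge}, as follows from $\dd B_a=\Lie_aB-\iota_af$. The same identity and \eqref{eq:firstorder} give
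\begin{equation}
\begin{aligned}
G&=f-\lambda r^{ab}B_a\Lie_bf+\tfrac\lambda2r^{ab}\iota_af\wedge\iota_bf,\\
*_AG&=*f-\lambda r^{ab}B_a\Lie_b{*f}+\tfrac\lambda2r^{ab}*(\iota_af\wedge\iota_bf).
\end{aligned}
\end{equation}
With $\ell=f\wedge*f$, the coefficient of $\lambda$ in $W\star G\star*_AG$ is
\begin{equation}
\iota_KB\,\ell-r^{ab}B_a\Lie_b\ell+r^{ab}\iota_af\wedge\iota_bf\wedge*f+\tfrac12r^{ab}\Lie_af\wedge\Lie_b{*f} .
\end{equation}
We integrate the second and fourth terms by parts, and use $r^{ab}\Lie_bB_a=-\frac12r^{ab}f(\xi_a,\xi_b)-\iota_KB$. The bare potential cancels against the contribution of $W$, leaving
\begin{equation}
2g^2S=\int\Big[f+\lambda r^{ab}\Big(\iota_af\wedge\iota_bf-\tfrac12f(\xi_a,\xi_b)f\Big)+\tfrac\lambda2\Lie_Kf\Big]\wedge*f+\Ord(\lambda^2).
\end{equation}
The term with $\Lie_Kf$ is a total derivative whenever $K$ commutes with $*$. The cubic terms are those of the Groenewold-Moyal theory \cite{SW}, with its constant bivector replaced by the position dependent $\lambda r$. They take this form for every $r$ matrix.

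\section{Closed forms and $\kappa$-Minkowski space}\label{sec:closed}

\subsection{Extended jordanian twists}

Let $\mathfrak g$ be spanned by $h$, $e$ and $n\geq0$ pairs $m_j,p_j$, with nonzero brackets
\begin{equation}
[h,e]=e,\qquad[h,m_j]=(1-\beta)m_j,\qquad[h,p_j]=\beta p_j,\qquad[m_i,p_j]=\delta_{ij}e,
\end{equation}
where $0\leq\beta\leq1$. The extended jordanian twist \cite{KLM} is
\begin{equation}\label{eq:jordanian}
\F=\exp\Big(\lambda\sum_jm_j\otimes p_jE^{-\beta}\Big)\exp(h\otimes\log E),\qquad E=1+\lambda e .
\end{equation}
It has $K=-(n+1)e$, so it is never unimodular. The relation $[h,e]=e$ gives $\F\Delta(e)\Fb=e\otimes E+1\otimes e$. Hence $\F\Delta(E)\Fb=E\otimes E$, and $E$ is an automorphism of the star product.

\paragraph{Modular automorphism} We claim that
\begin{equation}\label{eq:uE}
u=E^{n+1}.
\end{equation}
Let $w=uE^{-n-1}$. It satisfies $\F\Delta(w)\Fb=w\otimes w$, and $w=1+\Ord(\lambda^2)$ by \eqref{eq:ufirst}. The coefficient of $\lambda^k$ in $\F$ has weight $k$ under $\ad_h$, so the same is true for $\chi$, $u$ and $w$. Suppose that $\lambda^kw_k$, $k\geq2$, is the first nonzero term of $w-1$. Then $\Delta(w_k)=w_k\otimes1+1\otimes w_k$, which implies $w_k\in\mathfrak g$. But all weights in $\mathfrak g$ lie between $0$ and $1$. Hence $w=1$.

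\paragraph{Wilson line} The contraction $\iota_e$ commutes with the Lie derivatives along $e$, $m_j$ and $p_j$, and obeys $\iota_e\Lie_h=(\Lie_h-1)\iota_e$. Moving it through $\Fb$ gives, for a $p$ form $\omega$,
\begin{equation}\label{eq:iota}
\iota_e(\omega\star\eta)=\iota_e\omega\star E(\eta)+(-1)^p\omega\star\iota_e\eta .
\end{equation}
Moreover $\lambda\iota_e\dd\varepsilon=E(\varepsilon)-\varepsilon$. The function $U=1+\lambda\iota_eA$ therefore transforms exactly like a lattice link variable,
\begin{equation}
\delta U=\varepsilon-E(\varepsilon)+\varepsilon\star\lambda\iota_eA-\lambda\iota_eA\star E(\varepsilon)=\varepsilon\star U-U\star E(\varepsilon),
\end{equation}
a mechanism known from finite difference calculi \cite{DMS}. Its star inverse $V$ has $\delta V=E(\varepsilon)\star V-V\star\varepsilon$. In the variation of
\begin{equation}\label{eq:Wjordan}
W=E^n(V)\star\cdots\star E(V)\star V,\qquad V=(1+\lambda\iota_eA)^{-1}_\star,
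\end{equation}
the intermediate terms cancel, leaving $\delta W=E^{n+1}(\varepsilon)\star W-W\star\varepsilon$. By \eqref{eq:uE} this is the required transformation. If $d=4$ and $\mathfrak g$ acts by conformal Killing vectors, we can take $*_A=*$, and
\begin{equation}\label{eq:Sjordan}
S=\frac1{2g^2}\int\tr\;E^n(V)\star\cdots\star E(V)\star V\star G\star*G
\end{equation}
is gauge invariant.

\paragraph{Reality} Let $h$ and $m_j$ be real vector fields, and $e$ and $p_j$ imaginary ones. The twist \eqref{eq:jordanian} is then unitary by inspection, and \eqref{eq:Sjordan} is real as it stands. To see this, note first that $E=u^{1/(n+1)}$ is a real series in $u-1$, so that $(E\omega)^\dagger=E^{-1}(\omega^\dagger)$ by \eqref{eq:dagger}. Every one form is a sum of terms $\omega=a\star\dd b$, for which \eqref{eq:iota} gives
\begin{equation}
E\big((\lambda\iota_e\omega)^\dagger\big)=\big(b^\dagger-E(b^\dagger)\big)\star E(a^\dagger)=-\lambda\iota_e(\omega^\dagger).
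\end{equation}
For $A^\dagger=-A$ this means $V^\dagger=E^{-1}(V)$, and hence $u(W^\dagger)=W$. Next, $L=G\star*G$ obeys $L^\dagger=*G\star G=L$, because $*$ commutes with the twist and $*\omega\wedge\eta=\omega\wedge*\eta$ for two forms. The complex conjugate of $\int\tr W\star L$ is thus
\begin{equation}
\int\tr\,L\star W^\dagger=\int\tr\,u(W^\dagger)\star L=\int\tr\,W\star L .
\end{equation}

\paragraph{Timelike $\kappa$-Minkowski space} Take $n=0$, $h=-x^\mu\partial_\mu$, $e=-i\partial_0$ and $\lambda=1/\kappa$, one of the jordanian twists of \cite{BP}. The nonzero coordinate commutators are $[x^0,x^j]_\star=ix^j/\kappa$, and \eqref{eq:Sjordan} becomes the action \eqref{eq:kappaaction}. Choosing another translation for $e$ gives the spacelike and lightlike versions.

\paragraph{Lightlike $\kappa$-Poincar\'e twist} For the metric $-2\dd x^+\dd x^-+\dd x^j\dd x^j$, $j=1,2$, take $n=2$, $\beta=0$ and
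\begin{equation}
h=x^+\partial_+-x^-\partial_-,\quad e=-i\partial_-,\quad m_j=-x^+\partial_j-x^j\partial_-,\quad p_j=-i\partial_j .
\end{equation}
The nonzero commutators are $[x^-,x^\mu]_\star=-i\lambda x^\mu$ for $\mu=+,1,2$. This twist lies in the Poincar\'e algebra, and only unimodularity keeps it out of \cite{MvT}. Its action is \eqref{eq:Sjordan} with three links, where $V=(1-i\lambda A_-)^{-1}_\star$. For fields in light-cone gauge, $A_-=0$, the links are trivial.

\subsection{Abelian twists beyond symmetries}

Now let $\Fb=\exp(\frac\lambda2r^{ab}\xi_a\otimes\xi_b)$ with commuting $\xi_a$. Here $\chi=1$ and $W=1$, but the Hodge star needs completing. Suppose that it is a finite sum of pointwise linear maps of definite constant weight,
\begin{equation}
*=\sum_q*_q,\qquad[\Lie_a,*_q]=q_a*_q,
\end{equation}
as happens for translations and rescalings of individual Cartesian coordinates. With $v_q=\frac\lambda2r^{ab}\xi_aq_b$, moving $*_q$ through the twist gives
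\begin{equation}
\delta(*_q\Phi)=e^{-v_q}(\varepsilon)\star*_q\Phi-*_q\Phi\star e^{v_q}(\varepsilon).
\end{equation}
For $v=\pm v_q$, both $v$ and $\iota_v$ are derivations of the star product. The operator $\mathcal D_v=v+\iota_vA\,\star$ then transforms as $\delta\mathcal D_v=[\varepsilon\star,\mathcal D_v]$. Its exponential acts as $e^{\mathcal D_v}\psi=U_v\star e^v(\psi)$, where $U_v=e^{\mathcal D_v}1$ is the usual open Wilson line. Hence $\delta U_v=\varepsilon\star U_v-U_v\star e^v(\varepsilon)$, and
\begin{equation}
*_A\Phi=\sum_qU_{-v_q}\star*_q\Phi\star(U_{v_q})^{-1}_\star
\end{equation}
solves \eqref{eq:wanted}.

The abelian twist for $\kappa$-Minkowski space has $r=i(\partial_0\otimes x^j\partial_j-x^j\partial_j\otimes\partial_0)$. It was treated to leading order in \cite{DJ,DJP}, and is among the examples in \cite{MvT} that admit no star-linear Hodge star. On two forms there are two terms, given by $*$ acting on the electric and on the magnetic components. They have weights $+1$ and $-1$ under $x^j\partial_j$, so that $v_q=\pm\frac{i\lambda}2\partial_0$. The all-order dual field strength is obtained by attaching Wilson lines of imaginary temporal length $\pm i\lambda/2$ to the two sides of each term.

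\section{Unimodular $r$ matrices and cyclic twists}\label{sec:unimodular}

By \eqref{eq:ufirst}, $u=1$ requires a unimodular $r$ matrix. We now show that nothing more is needed. In our conventions, reality of the deformation means that $r$ is imaginary.

\begin{theorem}\label{thm:cyclic}
Let $\mathfrak g_{\mathbb R}$ be a real Lie algebra, and let $r\in i\Lambda^2\mathfrak g_{\mathbb R}$ be a unimodular solution of the classical Yang-Baxter equation. Then $r$ is the $r$ matrix of a unitary twist with $S(\bar f^\alpha)\bar f_\alpha=1$.
\end{theorem}

The proof combines Drinfel'd's construction of a twist with the trace property of the Baker-Campbell-Hausdorff star product. The latter is known on duals of unimodular Lie algebras \cite{BBGW}, and we derive the version we need.

\paragraph{Drinfel'd's twist} We recall the construction of \cite{Drinfeld}, of which a detailed account is given in \cite{Schnitzer}. The support of $r$ is a finite dimensional real subalgebra $\mathfrak f$. On it $ir$ is nondegenerate, and its inverse is a two-cocycle $\Omega$. Unimodularity of $r$ means that $\tr\ad_x=0$ on $\mathfrak f$ \cite{BW,MvT}. Let $\hat{\mathfrak f}=\mathfrak f\oplus\mathbb Rz$ be the central extension defined by $\Omega$, and identify $\mathfrak f^*$ with the hyperplane $k(z)=1$ in $\hat{\mathfrak f}^*$. On plane waves $e_x(k)=e^{ik(x)}$, $x\in\hat{\mathfrak f}$, define
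\begin{equation}\label{eq:BCH}
e_x\star e_y=e_{Z(x,y)},\qquad Z(x,y)=\lambda^{-1}\log(e^{\lambda x}e^{\lambda y}).
\end{equation}
Expanded in $\lambda$, this is an associative bidifferential product on $\mathfrak f^*$. It is invariant under the affine coadjoint action of the simply connected group of $\mathfrak f$. As $\Omega$ is nondegenerate, this action identifies a neighborhood of the identity in the group with a neighborhood of the origin in $\mathfrak f^*$. There the product is left invariant, so it is given by an element $\Fb\in(\mathcal U(\mathfrak f_{\mathbb C})\otimes\mathcal U(\mathfrak f_{\mathbb C}))[[\lambda]]$ acting through left invariant vector fields. Its inverse is a twist, whose $r$ matrix is $r$ for the appropriate sign of $\Omega$.

\paragraph{Cyclicity} Integrate \eqref{eq:BCH} over $\mathfrak f^*$ with the Lebesgue measure $\dd k$, for $x,y\in\mathfrak f$. The $\mathfrak f$ component of $Z(x,y)$ vanishes precisely at $y=-x$, where the central component vanishes too. Its derivative with respect to $y$ at that point is $(e^{\lambda\ad_x}-1)/(\lambda\ad_x)$. Order by order in $\lambda$, we thus have the identity of distributions
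\begin{equation}
\int\dd k\;e_x\star e_y=(2\pi)^{\dim\mathfrak f}\,\frac{\delta(x+y)}{j(x)},\qquad
j(x)=\det\nolimits_{\mathfrak f}\frac{e^{\lambda\ad_x}-1}{\lambda\ad_x}.
\end{equation}
Since $j(x)/j(-x)=e^{\lambda\tr\ad_x}=1$, this is symmetric in $x$ and $y$. By Fourier transformation, $\int\dd k\,a\star b=\int\dd k\,b\star a$ for smooth compactly supported $a$ and $b$.

Unimodularity also makes $\dd k$ invariant under the affine coadjoint action. Near the origin it is therefore a left Haar measure. Again by unimodularity, it is right invariant as well, so that left invariant vector fields preserve it. For $a$ and $b$ supported near the origin we may then integrate by parts, and find
\begin{equation}
\int\dd k\;a\,\chi(b)=\int\dd k\;a\star b=\int\dd k\;b\star a=\int\dd k\;a\,S(\chi)(b).
\end{equation}
The enveloping algebra acts faithfully on functions near the identity, so $S(\chi)=\chi$.

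\paragraph{Unitarity} We have $Z(-y,-x)=-Z(x,y)$, so complex conjugation reverses the product \eqref{eq:BCH}. In other words, the conjugate of $\Fb$ is $\Fb_{op}$, and the conjugate of $\chi$ is $S(\chi)=\chi$. The element $t=\chi^{-1/2}$ is thus real and fixed by $S$. As in \cite{MvT,CvT}, we pass to the equivalent twist
\begin{equation}
\Fb'=\Delta(t^{-1})\,\Fb\,(t\otimes t),\qquad\text{for which}\qquad\chi'=S(t)\chi t=1 .
\end{equation}
It has the same $r$ matrix, and the conjugate of $\Fb'$ is still $\Fb'_{op}$. With $\chi'=1$, equation \eqref{eq:chi} gives $\Fb'_{op}=(S\otimes S)\F'$, so $\F'$ is unitary. This proves theorem \ref{thm:cyclic}. \qed

\medskip
In particular, every unimodular $r$ matrix of the four dimensional conformal algebra, with this reality condition, has a twist for which the uncorrected action $\frac1{2g^2}\int\tr G\star*G$ is real and gauge invariant.

\section{Conclusions}

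We have shown that every Drinfel'd twist by vector fields admits a single-trace Yang-Mills action with exact star-gauge symmetry and the standard commutative limit. The two conditions of earlier constructions each make one of our two corrections trivial. A twist by symmetries needs no completion of the Hodge star. An $r$ matrix has a twist that needs no Wilson line exactly when it is unimodular. For the jordanian and abelian twists of four dimensional $\kappa$-Minkowski space, we gave the corrections in closed form.

Our results are classical, and hold as formal power series in $\lambda$. We have not extended the twisted Poincar\'e symmetry or the planar equivalence theorem of \cite{MvT,BM2} to the new cases, and we do not expect them to hold unchanged, since $W$ adds vertices that single out the vector $K$. The lightlike $\kappa$-Poincar\'e theory is a natural place to study this, as these vertices vanish in light-cone gauge. We have also not treated twists that contain supercharges, so the superalgebra version of theorem \ref{thm:cyclic} asked for in \cite{CvT} is not covered.

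Finally, non-unimodular Yang-Baxter deformations of the $\mathrm{AdS}_5\times\mathrm S^5$ string generically solve the generalized supergravity equations \cite{AFHRT,BW}. These involve an extra Killing vector, which T duality relates to a dilaton linear in the dual coordinate. On a brane, that coordinate corresponds to a component of the gauge field. This suggests that $W=1+\lambda\iota_KA+\dots$ is the coupling of the brane to such a dilaton. We have not derived this, and it would be interesting to do so from the open string.

\end{document}
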